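\documentclass[10pt]{article}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sVect}{\mathsf{sVect}}
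\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\sFus}{\mathsf{sFus}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\TFT}{\mathsf{TFT}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\ut}{\underline{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\rot}{rot}

\title{\textbf{Reflection Structures and Spin Statistics in Dimension Three}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
M\"uller and Stehouwer classified fully extended topological field theories with reflection structure and spin-statistics in dimensions one and two. We treat dimension three, for theories whose value on a point is a super multifusion category admitting a unitary structure. Every unitary super multifusion category that is strongly graded by a fermionic group $G$ defines such a theory with internal symmetry $G$. Time reversing and continuous symmetries are allowed. For compact $G$, the isomorphism classes of all such theories correspond to Morita classes of categories graded by $G\times O_3$. As in dimension two, the cobordism hypothesis is assumed. The main step is a trivialisation of the twisted $O_3$-action on the unitary Morita 3-groupoid.
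\end{abstract}

\tableofcontents

\section{Introduction}

A reflection structure on a field theory matches orientation reversal with complex conjugation. A spin-statistics connection matches the spin flip with fermion parity. Together they amount to equivariance for the 2-group $\Gamma=\Z_2\times B\Z_2$~\cite{JF,FH}. Both make sense for the spacetime structure groups $H_d$ attached to a \emph{fermionic group}, that is, a Lie group $G$ with a time reversal grading and an even central element $(-1)^F$ of square one.

The main theorem of M\"uller and Stehouwer~\cite{MS} classifies the fully extended $\Gamma$-equivariant theories in dimension two by strongly $G$-graded stellar Frobenius algebras. They leave dimension three open, and predict that a suitable notion of fermionically graded unitary fusion category should produce theories with structure group $H_3$~\cite[Section 1.5]{MS}. In this paper we construct these theories and equip them with reflection structure and spin-statistics. We then classify all $\Gamma$-equivariant theories whose value on a point is unitarizable.

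\subsection{Fusion categories and topological field theories}

Fusion categories are fully dualizable by the work of Douglas, Schommer-Pries and Snyder~\cite{DSPS}, so they define framed 3-dimensional theories. The closest predecessor of our results is the paper of Freed, Scheimbauer and Teleman~\cite{FST}. They prove that fusion supercategories are $\mathrm{Spin}_3$-invariant and relate $SO_3$-invariance to spherical structures. These results concern connected structure groups and do not address unitarity.

On the unitary side, Wesley~\cite{Wes} classifies oriented 3-dimensional theories in the framework of disk-like categories, using the 3-Hilbert spaces of~\cite{CFHPS}. A functorial definition of unitarity through higher dagger categories is proposed in~\cite{Dagger}. Brunialti~\cite{Bru} constructs the reflection involution on extended bordism categories and works out a 1-dimensional example. For invertible theories, reflection structures and spin-statistics are understood in all dimensions~\cite{FH,KMS}. There are also state sums for graded categories~\cite{TV}, for super pivotal categories~\cite{ALW} and for unoriented manifolds~\cite{Bha}; these are not formulated as fully extended theories. We know of no earlier classification of non-invertible fully extended 3-dimensional theories with reflection structure and spin-statistics.

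\subsection{Main results}

Our target is the Morita 3-category $\sFus$ of super multifusion categories. Its endomorphisms of the unit form the bicategory of finite-dimensional semisimple superalgebras, in which the 2-dimensional theories of~\cite{MS} take their values.

In Section~\ref{sec:graded} we define a 3-groupoid $\Gr(G)$ of \emph{strongly $G$-graded unitary super multifusion categories} and their Morita equivalences. For finite $G$ with $(-1)^F\neq1$, such a category is a sum $\bigoplus_g\cD_g$ over $G_b=G/\langle(-1)^F\rangle$. Objects of time reversing degree anticommute with $i$, and the extension class of $G$ controls how objects commute with the odd line.

\begin{theorem}[Theorem~\ref{th:main}]
Let $G$ be a compact fermionic group. There is a map
\[
\Map(BO_3,\Gr(G))\longrightarrow
\left\{\begin{array}{c}\text{3-dimensional reflection and spin-statistics theories}\\
\text{with internal symmetry $G$ and unitarizable value on a point}\end{array}\right\}
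\]
which is a bijection on isomorphism classes. It is an equivalence of 3-groupoids on the components where the value on a point is indecomposable.
\end{theorem}

The constant maps give a theory for each graded category, as predicted in~\cite{MS}. This includes $\mathrm{Pin}^+$, $\mathrm{Pin}^-$ and unoriented theories. The left hand side equals $\Gr(G\times O_3)$, with $O_3$ as an additional time preserving symmetry. This extra factor is already visible in dimension one. There the theories are hermitian representations~\cite{MS}, and a splitting into positive and negative definite parts is an additional action of $O_1$.

\subsection{The cobordism hypothesis and the structure of the proof}

By the cobordism hypothesis, the theories in question are homotopy fixed points of $O_3\times G_b$. Here $O_3$ acts by the \emph{stellar action} of~\cite{MS}, which combines change of framing with the action of $\Gamma$. We show in Theorem~\ref{th:universal} that this action becomes trivial on the unitary Morita 3-groupoid, compatibly with $\Gamma$. We never write down the coherence data of the action. Instead we climb the chain $O_1\subset O_2\subset O_3$ using Lurie's inductive form of the cobordism hypothesis.
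\begin{itemize}
\item For $O_1$, unitary duals give an antilinear equivalence between a category and its reverse. Factorization homology turns this into a 1-dimensional theory.
\item For $O_2$ we need an invariant trace on the value of the circle. We use $\Hom(1,-)$. Once normalized it has no automorphisms, so its invariance is a property.
\item For $O_3$ we need an invariant vector in the value of the sphere. We obtain it from canonical morphisms attached to saddles and cups.
\item Obstruction theory then compares unitary and algebraic Morita equivalences.
\end{itemize}
The link between sphericality and the last extension goes back to~\cite{DSPS}; see also~\cite{Run,FST}. The use of $\R$-linear categories to handle $\Gamma$ follows Johnson-Freyd~\cite{JF}.

Our theorems are conditional on the cobordism hypothesis, in the two forms recalled in Theorem~\ref{th:CH}, for which~\cite{Lur} gives a detailed sketch of proof.

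\subsection{Outlook}

Two questions remain open. First, our classification says nothing about categories without a unitary structure, such as the Yang--Lee category. Second, like~\cite{MS}, we classify reflection structures without imposing positivity. We expect the theories coming from constant maps to have positive definite state spaces, but we do not prove this.

\subsubsection*{Conventions}
Spaces are identified with $\infty$-groupoids, and all fibres, limits and colimits are homotopy invariant. Functors between linear categories are $\R$-linear. Colimits of finite semisimple categories are computed after ind-completion. We often write $XY$ for $X\otimes Y$.

\section{Topological field theories}

In this section we fix the target, define the theories and state the classification results we rely on.

\subsection{Super multifusion categories}

Regard the category $\sVect$ of finite-dimensional complex super vector spaces as an $\R$-linear symmetric monoidal category. Its automorphism 2-group is $\Gamma=\Z_2\times B\Z_2$, generated by complex conjugation $K$ and the grading operator $(-1)^F$~\cite{JF}. Hence $B\Gamma$ is the 2-groupoid of $\R$-linear symmetric monoidal categories $\cE$ equivalent to $\sVect$. A $\Gamma$-equivariant construction is the same as a construction natural in $\cE$. We write $\Pi\in\cE$ for the odd line.

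\begin{definition}
A \emph{super multifusion category} over $\cE$ is an algebra $\cC$ in finite semisimple $\cE$-module categories in which all objects have duals. Equivalently, it is a multifusion category with a monoidal functor $\iota\colon\cE\to\cC$ and half-braidings $\beta_{E,X}\colon\iota E\otimes X\to X\otimes\iota E$ that lift $\iota$ to a braided functor into the Drinfeld centre.
\end{definition}

The complex structure on $\cC$ is the one induced by $\End_\cE(1)\cong\CC$. The symbol $\Hom$ always refers to the ordinary category $\cC$, so it denotes even morphisms. Write $1=\bigoplus_{i\in I}1_i$ with $1_i$ simple, and put $\cC_{ij}=1_i\cC1_j$. The indecomposable summands of $\cC$ are its \emph{blocks}, and $b$ denotes their number. A summand $p$ of $1$ is \emph{full} if it meets every block. In that case $\cC p$ is an invertible bimodule between $\cC$ and $p\cC p$. A \emph{Morita embedding} is an equivalence onto such a corner $p\cC p$.

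Let $\sFus_\cE$ be the symmetric monoidal 3-category of super multifusion categories, finite semisimple bimodules, bimodule functors and natural transformations, all over $\cE$~\cite{JFS}. Its tensor product is $\boxtimes=\boxtimes_\cE$. It has duals at all levels; see~\cite{DSPS,BJS} and~\cite[Section 2]{FST}. Let $T$ be the maximal 3-groupoid in $\sFus=\sFus_{\sVect}$, and let $\cT\to B\Gamma$ be the bundle with fibre $T$ obtained by varying $\cE$. A bimodule endomorphism of $\id_\cC$ is a scalar on each block, so $\pi_3(T,\cC)=(\CC^\times)^b$.

\subsection{Reflection structures and spin-statistics}

We follow~\cite[Section 1.5]{MS}. Let $\theta\in H^1(B\Gamma;\Z_2)$ and $\omega\in H^2(B\Gamma;\Z_2)$ be the fundamental classes, with $\omega$ vanishing on the involution $K$. Fix a map
\begin{equation}\label{eq:mu}
\mu\colon BO_3\times B\Gamma\longrightarrow B\Gamma,\qquad
\mu^*\theta=w_1+\theta,\qquad \mu^*\omega=w_2+\omega+\theta w_1,
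\end{equation}
that restricts to the identity of $B\Gamma$. For a Euclidean vector space $V$ of dimension at most three, stabilized to dimension three, we write $\cE_V=\mu(V,\cE)$.

A fermionic group $G$ determines a space $\cX_G$ over $B\Gamma$. If $(-1)^F\neq1$, then $\cX_G=BG_b$, the class $\theta$ is the grading and $\omega$ is the class of the extension $G\to G_b$. If $(-1)^F=1$, then $\cX_G=BG\times B^2\Z_2$ and $\omega$ is the second projection. The space $BH_3$ is the fibre of $\mu\colon BO_3\times\cX_G\to B\Gamma$. It therefore carries a $\Gamma$-action over $BO_3$.

\begin{definition}
Let $k\leq 3$ and let $\cY$ be a space over $BO_k\times B\Gamma$. Write $\widetilde\cY$ for the fibre of $\cY\to B\Gamma$. A \emph{theory over $\cY$} is a $\Gamma$-equivariant symmetric monoidal functor $\Bord_k^{\widetilde\cY}\to\sFus$ out of the fully extended bordism $(\infty,k)$-category. These form a space $\TFT(\cY)$. A \emph{3-dimensional reflection and spin-statistics theory with internal symmetry $G$} is a theory over $BO_3\times\cX_G$.
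\end{definition}

Here and below, if $\cX$ lies over $B\Gamma$, then $BO_k\times\cX$ maps to $BO_k\times B\Gamma$ by $(V,\cE)\mapsto(V,\cE_V)$.

\subsection{The cobordism hypothesis}

\begin{theorem}[{Cobordism hypothesis, \cite[Theorems 2.4.18 and 3.1.8]{Lur}}]\label{th:CH}
Let $\cY$ be a space over $BO_k\times B\Gamma$, with associated vector bundle $(V_y)_{y\in\cY}$.
\begin{enumerate}
\item The space $T$ carries an action of $O_3\times\Gamma$, and $\TFT(\cY)$ is the space of sections of the associated bundle over $\cY$. A reflection in $O_3$ acts by taking duals.
\item Let $k\geq2$ and let $\cZ$ be a $(k-1)$-dimensional theory over the unit sphere bundle of $\cY$. Evaluation on discs identifies extensions of $\cZ$ to $\cY$ with families of non-degenerate $k$-morphisms $1\to\cZ(S(V_y))$, indexed by $y\in\cY$.
\end{enumerate}
\end{theorem}

A $k$-morphism is \emph{non-degenerate} if it is the unit of an adjunction between the values of the two hemispheres. Lurie's statements concern $\widetilde\cY$. They are natural in the tangential structure and the target, and we have passed to homotopy $\Gamma$-fixed points.

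By reversing $k$-morphisms we may use counits $\cZ(S(V_y))\to1$ instead. For $k=2$ such a morphism is a trace on the algebra assigned to the point. It is non-degenerate exactly when its composite with the multiplication is a perfect pairing~\cite[Section 4.2]{Lur}. Note that the sphere bundle of $BO_k\times\cX$ is $BO_{k-1}\times\cX$.

\subsection{Labelled 1-manifolds}\label{sec:labels}

Let $\cY$ lie over $BO_1\times B\Gamma$, so that each point determines a line $L$ and a category $\cE$. A \emph{family of categories} over $\cY$ assigns to each point and each orientation of $L$ a super multifusion category over $\cE$, in such a way that changing the orientation coherently reverses the tensor product. Factorization homology $N\mapsto\int_N\cC$ turns such a family into a theory $\cZ$ over $\cY$ with value $\cC$ on a point; see~\cite[Section 4.1]{Lur} and~\cite{Sch,AF}.

We use the following description of this theory. Labelling finitely many points of $N$ by objects of $\cC$ gives an object of $\cZ(N)$, functorially in the labels. Sliding labels along $N$, tensoring adjacent labels and erasing the label $1$ give natural isomorphisms. We write $\varnothing$ for the empty labelling. The value of an interval is $\cC$. The value of a circle is the colimit of the cyclic bar construction, twisted by the monodromy of the family.

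\begin{lemma}\label{lem:FH}
A Morita embedding of families $\cC\simeq p\cC'p\subset\cC'$ induces, functorially, an equivalence between the associated theories. On a point it is the bimodule $\cC'p$, and on 1-manifolds it is induced by applying the embedding to the labels.
\end{lemma}
\begin{proof}
Factorization homology of a connected manifold can be computed on its Ran space~\cite[Section 5.5.4]{HA}. This means that one only uses non-empty families of discs and inclusions that are surjective on components. Units do not occur in that diagram. Working on each component of $N$, a non-unital homomorphism therefore induces a functor $j_N\colon\int_N\cC\to\int_N\cC'$. Since $j_N$ comes from a map of diagrams, it is coherently compatible with diffeomorphisms, disjoint unions, gluing and composition of homomorphisms.

For an interval, $j_N$ is the given equivalence onto $p\cC'p$. For a circle it is an equivalence by Morita invariance of the relative tensor product. Thus $j$ identifies the theory of $\cC$ with the theory obtained from that of $\cC'$ by cutting down with $p$ at every boundary point. The latter is the transport of the theory of $\cC'$ along the invertible bimodules $\cC'p$.
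\end{proof}

\section{Unitary super multifusion categories}

In this section we introduce the algebraic side of the classification. Every $\cE\in B\Gamma$ has an essentially unique unitary structure~\cite{Reu}.

\begin{definition}
A super multifusion category is \emph{unitary} if it is equipped with the structure of a $C^*$-tensor category for which $\iota$ and $\beta$ are unitary. It is \emph{unitarizable} if it is equivalent to a unitary one. We write $\cU$ for the $(2,1)$-category of pairs $(\cE,\cC)$ with $\cC$ unitary. Its morphisms are unitary Morita embeddings covering equivalences of $\cE$, and its 2-morphisms are unitary.
\end{definition}

By Lemma~\ref{lem:unitary}, unitarizability is Morita invariant and depends only on the underlying multifusion category.

\subsection{The canonical involution}\label{sec:J}

We recall some facts from~\cite{Pen}. Every object $X$ of a unitary multifusion category has a \emph{balanced dual} $JX$, unique up to unique unitary, with duality morphisms
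\[
\ev_X\colon JX\otimes X\to1,\qquad \coev_X\colon1\to X\otimes JX .
\]
For simple $X$, balanced means that these two morphisms have equal norm. Put $Jf=(f^\dagger)^\vee$ on morphisms. Then $J$ is an antilinear monoidal equivalence $\cC\to\cC^{\mathrm{rev}}$ onto the category with reversed tensor product. There is a unitary pivotal structure $\varphi\colon\id\cong J^2$ with $\varphi_{JX}=J\varphi_X$.

Bending one leg of a string diagram around to the other side gives bijections
\[
\rot\colon\Hom(1,XY)\to\Hom(1,YX),\qquad \rot\colon\Hom(YX,1)\to\Hom(XY,1).
\]
By pivotality it does not matter which leg is bent. These natural maps are determined by $\rot(\coev_X)=\ev_X^\dagger$ and $\rot(\ev_X)=\coev_X^\dagger$. They commute with $J$, because $J$ acts on string diagrams by a left-right reflection.

Let $\psi\colon\End(1)\to\CC$ be the linear map with $\psi(\id_{1_i})=1$ for all $i$. For $f\colon YX\to1$ we have
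\begin{align}
(\id_U\otimes f)\circ(\rot g\otimes\id_X)&=(\rot f\otimes\id_U)\circ(\id_X\otimes g)
&&\text{for } g\colon1\to YU,\label{eq:pivotal}\\
\psi(f\circ\rot g)&=\psi(\rot f\circ g)&&\text{for } g\colon 1\to XY.\label{eq:spherical}
\end{align}
By naturality and semisimplicity it suffices to check these on the duality morphisms of simple objects. There \eqref{eq:pivotal} follows from the snake identities, and \eqref{eq:spherical} is the balancing condition.

Now let $(\cE,\cC)\in\cU$. The functor $\iota$ preserves balanced duals, because the simple objects of $\cE$ are invertible. The symmetry identifies $\cE^{\mathrm{rev}}$ with $\cE$, so $J$ defines a symmetric monoidal involution $J_\cE$ of $\cE$. Unitarity of $\beta$ gives $J(\beta_{E,X})=\beta_{JE,JX}^{-1}$, and this is the half-braiding of $\cC^{\mathrm{rev}}$. Hence $(J,\varphi)$ is a coherent identification of $\cC$ with its reverse, covering $J_\cE$. Uniqueness of balanced duals makes it natural on $\cU$.

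\begin{lemma}\label{lem:sign}
The map $BO_1\times B\Gamma\to B\Gamma$ defined by the involutions $J_\cE$ is homotopic to the restriction of $\mu$, relative to $B\Gamma$.
\end{lemma}
\begin{proof}
The target is a product of Eilenberg--MacLane spaces and $B\Gamma$ is a retract of the source. So it suffices to compute the pullbacks of $\theta$ and $\omega$. Since $J_\cE$ is antilinear, $\theta$ pulls back to $w_1+\theta$. The class $\omega$ pulls back to $\omega+r\,w_1^2+s\,\theta w_1$ for some $r,s\in\Z_2$.

Use the strict model of $\sVect$ with $\Pi\otimes\Pi=1$ and $\ev_\Pi=\coev_\Pi=\id$. Both $K$ and $J$ fix objects and conjugate matrices. The trivialisations of their squares and the isomorphism $JK\cong KJ$ are identities. The tensorator of $K$ is trivial. That of $J$ is the symmetry, so it equals $-1$ on $(\Pi,\Pi)$.

For an antilinear involution, $\omega$ records whether $\Pi$ is real or quaternionic. It is real for $J$, so $r=0$. On the diagonal we get the linear involution $JK$, which is the identity functor with tensorator $-1$ on $(\Pi,\Pi)$. A monoidal isomorphism from $JK$ to the identity acts on $\Pi$ by $\pm i$, so its square is $(-1)^F$. Thus $\omega$ is non-zero on $JK$, which gives $r+s=1$. This agrees with~\eqref{eq:mu}.
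\end{proof}

We fix such a homotopy. Each object of $\cU$ then defines a family of categories over $BO_1$, whose member at $L$ is a category over $\cE_L$.

\subsection{The unitary Morita 3-groupoid}

A \emph{Morita context} of length $n$ is a super multifusion category $(\cE,\cC)$ with a decomposition $1=p_0\oplus\dots\oplus p_n$ into full summands. It can be viewed as a 2-category with objects $0,\dots,n$ and morphism categories $p_k\cC p_l$. Contexts therefore pull back along maps $[m]\to[n]$. Their 2-groupoids form a simplicial space $M_\bullet$ over $B\Gamma$, and unitary contexts form a simplicial space $M^u_\bullet$.

\begin{definition}
The \emph{unitary Morita 3-groupoid} is $\cT^u=|M^u_\bullet|$. Its fibre over $\sVect\in B\Gamma$ is denoted by $T^u$.
\end{definition}

A realization can be computed from the face maps alone, and a face of a context is a full corner. So there are maps $\cT^u\to|\cU|\to\cT$, where $|\cU|$ is the classifying space of $\cU$. We call the composite the forgetful map. The following consequence of~\cite{Reu,GYZ} is proved in Appendix~\ref{app}.

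\begin{proposition}\label{prop:compare}
The simplicial space $M^u_\bullet$ is the \v Cech nerve of $M_0^u\to\cT^u$. The forgetful map $T^u\to T$ is a map of 3-types. It is injective on $\pi_0$, with image the unitarizable categories, and it is an isomorphism on $\pi_1$ and $\pi_2$. On $\pi_3$ it is the inclusion $U(1)^b\subset(\CC^\times)^b$.
\end{proposition}

\subsection{Fermionically graded categories}\label{sec:graded}

Etingof, Nikshych and Ostrik describe graded fusion categories as maps from a classifying space to the Morita 3-groupoid~\cite{ENO}. We adapt this description.

\begin{definition}
The 3-groupoid $\Gr(G)$ of \emph{strongly $G$-graded unitary super multifusion categories} is the space of lifts of $\cX_G\to B\Gamma$ to $\cT^u$. The value of a lift at the base point is its \emph{neutral component}.
\end{definition}

Since $\cT^u$ is a 3-type and $\pi_2(G)=0$, this depends only on the fundamental 2-group of $G$.

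\begin{remark}\label{rem:graded}
We unpack the definition for finite $G$ with $(-1)^F\neq1$. An element $g\in G_b$ acts on $\sVect$ by $K^{\theta(g)}$, and these functors compose up to $((-1)^F)^{\omega(g,h)}$. Choose a representative in $M^u_0$ of the neutral component and pass to \v Cech nerves. A lift then becomes a simplicial map from the nerve of $G_b$ to $M^u_\bullet$. Such a map consists of
\begin{itemize}
\item an $\R$-linear monoidal dagger category $\cD=\bigoplus_{g\in G_b}\cD_g$,
\item a unitary monoidal functor $\iota\colon\sVect\to\cD_e$,
\item natural unitaries $\iota(gE)\otimes X\cong X\otimes\iota(E)$ for $X\in\cD_g$, which are multiplicative in $E$ and $X$ and extend the symmetry of $\sVect$.
\end{itemize}
The condition is that each matrix category $\bigoplus_{k,l}\cD_{g_k^{-1}g_l}$ is a unitary Morita context. Naturality in $E$ says that $i\otimes\id_X=(-1)^{\theta(g)}\id_X\otimes i$. The cocycle $\omega$ enters through multiplicativity in $X$. No spherical structure has to be specified.
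\end{remark}

\section{Field theories from unitary categories}

This section proves the following theorem, which trivialises the stellar action on $T^u$.

\begin{theorem}\label{th:universal}
There is a 3-dimensional theory over $BO_3\times\cT^u$ whose value on a point is the forgetful map $\cT^u\to\cT$.
\end{theorem}

We construct the theory over $BO_3\times|\cU|$ and then restrict it. By Theorem~\ref{th:CH}(1), a theory over $BO_k\times|\cU|$ is a theory over $BO_k$ for each $(\cE,\cC)$, functorially on $\cU$. Section~\ref{sec:J} and Lemma~\ref{lem:FH} provide such a theory $\cZ$ for $k=1$. We extend it twice.

\subsection{The trace on the circle}

Let $V$ be a Euclidean plane, let $(\cE,\cC)\in\cU$ and put $\cH=\cZ(S(V))$. This is a finite semisimple $\cE_V$-module category. The module $\cE_V$ is coinduced from $\Vect_\R$. So taking even parts identifies $\cE_V$-linear functors $\ut\colon\cH\to\cE_V$ with $\R$-linear functors $t\colon\cH\to\Vect_\R$.

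Orient the circle. The family of $\R$-linear monoidal categories along it is then constant with value $\cC$. Its $\cE_V$-module structure at $x$ comes from the isomorphism $T_xS(V)\oplus\R\cong V$. These isomorphisms run through a generator of $\pi_1(SO_2)$. By the term $w_2$ in~\eqref{eq:mu}, the module structure has monodromy $(-1)^F$.

Write $[X]_x\in\cH$, or just $[X]$, for the label $X$ placed at $x$. Sliding $Y$ once around the circle gives natural isomorphisms $\tau_{X,Y}\colon[XY]\to[YX]$ with
\begin{align}
\tau_{X,YU}&=\tau_{UX,Y}\circ\tau_{XY,U},\label{eq:cocycle}\\
\tau_{X,\iota E}&=\big[\beta_{E,X}^{-1}\circ\big(\id_X\otimes\,\iota((-1)^F_E)\big)\big].\label{eq:balanced}
\end{align}
These data present $\cH$. Indeed, the colimit of a simplicial category is determined by its terms of degree at most two. For the cyclic bar construction, $\tau$ compares the two face functors on $\cC\boxtimes\cC$, and \eqref{eq:cocycle} is the cocycle condition. Given \eqref{eq:cocycle}, equation \eqref{eq:balanced} says that $\tau$ is balanced over $\cE$ when the last face is twisted by the monodromy. So a functor out of $\cH$ is a functor out of $\cC$ with isomorphisms satisfying these two equations. Natural transformations are those that commute with the isomorphisms.

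\begin{definition}
A \emph{normalized trace} is a functor $t\colon\cH\to\Vect_\R$ with natural isomorphisms $t[X]_x\cong\Hom(1,X)$, locally constant in $x$, under which $t(\tau_{X,Y})$ becomes $\rot$.
\end{definition}

This notion does not depend on the orientation. Changing the orientation applies $J$ to all labels, and the $\R$-linear bijections $J\colon\Hom(1,X)\to\Hom(1,JX)$ are involutive and commute with $\rot$.

\begin{proposition}\label{prop:trace}
A normalized trace exists, is unique up to unique isomorphism and is non-degenerate. Consequently $\cZ$ extends to a theory over $BO_2\times|\cU|$ whose value on a cap is the normalized trace.
\end{proposition}
\begin{proof}
Uniqueness follows from the presentation of $\cH$. For existence, note that $\rot$ satisfies~\eqref{eq:cocycle} in any pivotal category. It is enough to check~\eqref{eq:balanced} for $E=\Pi$. Let $\nu\colon1\to\iota\Pi\otimes\iota\Pi$ be the image of $\coev_\Pi$. Every morphism $1\to X\otimes\iota\Pi$ has the form $(f\otimes\id)\circ\nu$, so by naturality we only need to evaluate both sides on $\nu$. The left side gives $\rot\nu=\nu$, because $\ev_\Pi^\dagger=\coev_\Pi$. The right side gives $(-1)(-1)\nu$, with one sign from the symmetry and one from $(-1)^F$. Hence $t$ exists. Its normalization is locally constant around the whole circle, because $t(\tau_{1,X})=\rot$ is the identity of $\Hom(1,X)$.

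The functor $Y\mapsto t[Y\otimes-]\cong\Hom(Y^\vee,-)$ is an equivalence from $\cC$ to $\Fun_\R(\cC,\Vect_\R)\simeq\Fun_\cE(\cC,\cE)$, since $\cC$ is finite semisimple. The last category is the dual of $\cC$. So the pairing $\ut[-\otimes-]$ is perfect.

Normalized traces are preserved by isometries of $V$. By Lemma~\ref{lem:FH} they also restrict along morphisms of $\cU$, because $\Hom(1,X)=\Hom(p,X)$ for $X\in p\cC p$, compatibly with $\rot$ and $J$. They form a contractible groupoid for each $V$ and $\cC$. They therefore assemble into a family over $BO_2\times|\cU|$, and Theorem~\ref{th:CH}(2) applies.
\end{proof}

\subsection{Saddles and cups}

Fix $(\cE,\cC)\in\cU$. A \emph{structure} on a manifold $N$ of dimension at most two consists of some $\cE'\in B\Gamma$ and a family of equivalences $\cE_{T_xN}\simeq\cE'$, for $x\in N$. The theory $\cZ$ evaluates structured bordisms in $\sFus_{\cE'}$. Its equivariance says that it is natural for all isomorphisms of structured bordisms, including those that change $\cE'$ and reverse orientations. To write labels we choose an orientation. The $\R$-linear category assigned to any interval is then $\cC$.

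We need two facts about 2-dimensional discs. First, a structure on a disc extends essentially uniquely to a larger disc. Second, two structured discs with the same structured boundary are isomorphic relative to the boundary, uniquely up to isotopy. The second fact holds because the group of diffeomorphisms of a disc relative to its boundary is contractible~\cite{Sma}, and so is $\Omega^2\Gamma$.

By Proposition~\ref{prop:trace}, the value of any structured cap on $\varnothing$ has even part $\End(1)$. We write $\eta$ for the vector $\id_1$ in it. The vector $\eta$ and its summands $\id_{1_i}$ are preserved by all isomorphisms of caps.

Let $\Sigma$ be a structured saddle with vertical edges $x_1,y_1,x_2,y_2$. Its incoming and outgoing arcs are
\[
a_1\colon x_1\to y_1,\quad a_2\colon x_2\to y_2
\qquad\text{and}\qquad
b_1\colon x_1\to y_2,\quad b_2\colon x_2\to y_1 .
\]
Put $e=\cZ(\Sigma)(\varnothing)\in\cC\boxtimes\cC$. We write $e=e'\boxtimes e''$ symbolically, to indicate where objects act. Since $\cZ(\Sigma)$ is a module functor at each edge,
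\begin{equation}\label{eq:slide}
\cZ(\Sigma)(X_1Y_1\boxtimes X_2Y_2)\cong X_1e'Y_2\boxtimes X_2e''Y_1 .
\end{equation}
We can \emph{close} an outgoing arc by attaching a strip to its two edges and capping off the resulting circle. Closing both arcs turns $\Sigma$ into a cap.

\begin{lemma}\label{lem:saddle}
There is a unique morphism $\sigma\colon1\boxtimes1\to e$ that sends $\eta\otimes\eta$ to $\eta$ after both arcs are closed. For $f_1\colon XY\to1$ and $f_2\colon YX\to1$, use $\sigma$ and \eqref{eq:slide} to define
\begin{align*}
\sigma_1(f_1)&\colon X\boxtimes Y\to Xe'\boxtimes e''Y\cong\cZ(\Sigma)(XY\boxtimes1)\xrightarrow{f_1}e,\\
\sigma_2(f_2)&\colon X\boxtimes Y\to e'X\boxtimes Ye''\cong\cZ(\Sigma)(1\boxtimes YX)\xrightarrow{f_2}e .
\end{align*}
Then $\sigma_1\colon\Hom(XY,1)\to\Hom(X\boxtimes Y,e)$ is bijective, and $\sigma_2(f_2)=\sigma_1(\rot f_2)$.
\end{lemma}
\begin{proof}
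Close only $b_2$, using a strip over an arc $u$ from $y_1$ to $x_2$. The result is a disc from $a_1\cup u\cup a_2$ to $b_1$, hence an identity bordism. Placing a label $U$ on $u$ gives isomorphisms
\begin{equation}\label{eq:zigzag}
\big({\id}\boxtimes\ut[-\otimes U]\big)\,\cZ(\Sigma)(X\boxtimes X')\cong XUX' .
\end{equation}
They are natural in all labels and compatible with sliding labels across the four edges. For $\phi\colon X\boxtimes Y\to e$ and $g\colon1\to YU$ define
\[
\phi^\sharp(g)\colon X\xrightarrow{\ g\ }X\otimes\ut[YU]\xrightarrow{\ \phi\ }e'\otimes\ut[e''U]\cong U .
\]
The perfect pairing gives an equivalence $\cC\boxtimes\cC\simeq\Fun_\cE(\cC,\cC)$. It sends $X\boxtimes Y$ to $X\otimes\ut[Y\otimes-]$, and by \eqref{eq:zigzag} it sends $e$ to the identity. The functor $\ut[Y\otimes-]$ is represented by $JY$, with universal element $\coev_Y$. By the enriched Yoneda lemma,
\begin{equation}\label{eq:yoneda}
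\Hom(X\boxtimes Y,e)\longrightarrow\Hom(X,JY),\qquad\phi\longmapsto\phi^\sharp(\coev_Y)
\end{equation}
is a bijection.

Take $X=Y=1$ and close $b_1$ as well. Then $\phi$ sends $\eta\otimes\eta$ to $\phi^\sharp(\id_1)\in\End(1)$. Here we use that the identification of the resulting disc with a cap is unique up to isotopy. So $\sigma$ exists, is unique, and satisfies $\sigma^\sharp(\id_1)=\id_1$.

To compute $\sigma_1(f_1)^\sharp(g)$, slide $Y$ across $y_1$ onto $u$. The vector $g\in t[YU]$ is the image of $\eta$ under the morphism $g$ applied on $u$. By naturality of~\eqref{eq:zigzag} we may apply $\sigma$ first, and it contributes the identity. What remains is
\[
\sigma_1(f_1)^\sharp(g)=(f_1\otimes\id_U)\circ(\id_X\otimes g).
\]
For $\sigma_2$, slide $Y$ across $x_2$ onto the other end of $u$. This replaces $g$ by $\rot g\in t[UY]$, and the same argument gives
\[
\sigma_2(f_2)^\sharp(g)=(\id_U\otimes f_2)\circ(\rot g\otimes\id_X).
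\]
By the first formula, $\sigma_1$ followed by \eqref{eq:yoneda} is the duality bijection $\Hom(XY,1)\cong\Hom(X,JY)$. So $\sigma_1$ is bijective. The two formulas, equation~\eqref{eq:pivotal} and injectivity of~\eqref{eq:yoneda} give $\sigma_2(f_2)=\sigma_1(\rot f_2)$.
\end{proof}

The characterization of $\sigma$ involves neither an orientation nor a numbering of the arcs. Hence $\sigma$ is preserved by every isomorphism of structured saddles.

Next let $D$ be a structured cup with boundary $S$. Its value is an object $c$ of $\cH=\cZ(S)$. Split $S$ into arcs $a_2\colon x_2\to y_2$ and $w\colon y_2\to x_2$. Attach a saddle $\Sigma$ over $a_2$ and a strip over $w$. Together these form a bordism $Q$ from $a_1\sqcup S$ to $b_1\cup w\cup b_2$. The union $Q\cup D$ is a disc, which we use to identify these two intervals. We obtain a functor
\[
h\colon\cH\longrightarrow\{\text{bimodule endofunctors of }\cC\},\qquad
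h(A)=\cZ(Q)(-\boxtimes A),\qquad h(c)=\id_\cC .
\]
The cup and the saddle are the unit and counit of an adjunction between the two arcs of $S$, and $h$ is the associated correspondence of mates. So $h$ is an equivalence.

Put $\Delta=\cZ(\Sigma)(-\boxtimes1)$ and $m_U(X\boxtimes Y)=XUY$, and write $m=m_1$. For a label $U$ on $w$ we have $h[U]=m_U\circ\Delta$. Define
\[
\lambda\colon\Hom_\cH([U],c)\longrightarrow\Hom(U,1),\qquad\lambda(\phi)=h(\phi)_1\circ m_U(\sigma).
\]

\begin{lemma}\label{lem:cup}
The map $\lambda$ is a bijection, natural in $U$. For $\phi\colon[YX]\to c$ it satisfies $\lambda(\phi\circ\tau_{X,Y})=\rot\lambda(\phi)$.
\end{lemma}
\begin{proof}
Naturality is clear. For the actions at $x_1$ and $y_1$, the category $\cC\boxtimes\cC$ is the free bimodule on $1\boxtimes1$. So $\sigma$ extends to a transformation of bimodule functors $\hat\sigma\colon\id\Rightarrow\Delta m$. The induced map
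\[
\Hom(XY,U)\longrightarrow\Hom(X\boxtimes Y,\Delta U)
\]
equals $\sigma_1$ when $U=1$, so it is bijective in that case. For general $U$ we have $\Delta U\cong Ue'\boxtimes e''$, and moving $U$ to the source by duality reduces to $U=1$. The objects $X\boxtimes Y$ generate $\cC\boxtimes\cC$ under sums and summands. Hence $\hat\sigma$ is the unit of an adjunction $m\dashv\Delta$ of bimodule functors. Now $\lambda$ is the composite of the bijections
\[
\Hom_\cH([U],c)\cong\Hom(m_U\Delta,\id)\cong\Hom(m_U,m)\cong\Hom(U,1),
\]
where the middle terms denote bimodule transformations.

Put $\kappa=\lambda^{-1}(\id_1)\colon\varnothing\to c$. By naturality, $\phi=\kappa\circ[f]$ with $f=\lambda(\phi)$. The morphism $[f]\circ\tau_{X,Y}\colon[XY]\to\varnothing$ can be described as follows: slide $X$ across $y_2$ and $Y$ across $x_2$ into $a_2$, and apply $f$ there. Comparing with the definition of $\sigma_2$ and using Lemma~\ref{lem:saddle}, we find
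\[
\lambda(\phi\circ\tau_{X,Y})=h(\kappa)_1\circ m(\sigma_2(f))=h(\kappa)_1\circ m(\sigma_1(\rot f)).
\]
Since $h(\kappa)\colon m\Delta\Rightarrow\id$ is a bimodule transformation, the last expression equals
\[
\rot f\circ(\id_X\otimes\lambda(\kappa)\otimes\id_Y)=\rot f.\qedhere
\]
\end{proof}

The morphism $\kappa$ is characterized by $h(\kappa)_1\circ m(\sigma)=\id_1$, which does not involve an orientation. It is locally constant in the splitting $S=a_2\cup w$, and the space of splittings is connected. Hence $\kappa$ depends only on $D$ and is preserved by every isomorphism of structured cups.

\subsection{The vector on the sphere}

Let $W=\R^3$. The sphere $S(W)$ is structured, with $\cE'=\cE_W$. Cut it along the equator into a cup and a cap. The even part of $\cZ(S(W))$ is then $t(c)$. For $i\in I$ put
\[
v_i=t(\kappa)(\id_{1_i})\in t(c).
\]
The equivalence $h$ identifies $\End(c)$ with the algebra $\CC^b$ of bimodule endomorphisms of $\id_\cC$.

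\begin{proposition}\label{prop:sphere}
There is a natural isomorphism $t\cong\Hom_\cH(-,c)^*$. Under it, $v_i\in\End(c)^*$ is the projection of $\CC^b$ onto the block containing $1_i$.
\end{proposition}
\begin{proof}
Consider the pairing
\[
t[U]\times\Hom_\cH([U],c)\longrightarrow\CC,\qquad(g,\phi)\longmapsto\psi(\lambda(\phi)\circ g).
\]
It is natural in $U$, and it is perfect by Lemma~\ref{lem:cup} and semisimplicity. By the same lemma and~\eqref{eq:spherical} it is compatible with $\tau$. The presentation of $\cH$ therefore gives the required isomorphism. For $z\in\End(c)$, naturality gives
\[
v_i(z)=\psi\big(\lambda(z\circ\kappa)\circ\id_{1_i}\big)=\psi\big(h(z)_1\circ\id_{1_i}\big).
\]
This is the scalar by which $h(z)$ acts on $1_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
By Proposition~\ref{prop:sphere}, $v_i$ depends only on the block of $i$. Let $v$ be the sum of these vectors, one for each block. It is a 3-morphism $1\to\cZ(S(W))$.

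We first check that $v$ is non-degenerate. For $A\in\cH$, the map $\Hom(c,A)\to t(A)$ given by $f\mapsto t(f)v$ corresponds to the pairing
\[
\Hom(c,A)\times\Hom(A,c)\longrightarrow\CC,\qquad(f,g)\longmapsto v(g\circ f).
\]
The category $\cH$ is semisimple and $c$ is a sum of $b$ pairwise non-isomorphic simple objects. The functional $v$ takes the value $1$ on the projection to each of them. So the pairing is perfect, and $v$ is the unit of an adjunction between cup and cap.

The sets of 3-morphisms $1\to\cZ(S(W))$ form a local system of sets on $BO_3\times|\cU|$. To see that $v$ is a section, we need invariance under one reflection of $W$ and under the morphisms of $\cU$.

A reflection fixing the poles acts by isomorphisms of the structured cup and cap. It preserves $\kappa$ and each $\id_{1_i}$, and hence it preserves $v$.

Now consider a morphism $\cC\simeq p\cC'p\subset\cC'$ of $\cU$. By Proposition~\ref{prop:trace} it induces an equivalence of 2-dimensional theories that respects normalized traces. On 1-manifolds it sends $\varnothing$ to the summand of $\varnothing$ in which every component is labelled by $p$. It sends $\eta$ to $\id_p$. The component of $\sigma_{\cC'}$ on this summand satisfies the equation characterizing $\sigma_\cC$, so the two correspond. It follows that the restriction of $\kappa_{\cC'}$ to $[p]$ satisfies the equation characterizing $\kappa_\cC$. Thus $v_i$ is sent to $v_i$ for each summand $1_i$ of $p$. Since $p$ meets every block, $v$ is sent to $v$.

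Theorem~\ref{th:CH}(2) now extends $\cZ$ to $BO_3\times|\cU|$.
\end{proof}

\section{Classification in dimension three}

\subsection{Computing the theories with internal symmetry $G$}

Let $F\colon BO_3\to\Gr(G)$ be a map. Equivalently, $F$ is a map $BO_3\times\cX_G\to\cT^u$ lifting the projection to $\cX_G\to B\Gamma$. Pulling back the theory of Theorem~\ref{th:universal} along $(V,x)\mapsto(V,F(V,x))$ gives a theory $\Phi(F)$ over $BO_3\times\cX_G$. Let $\TFT^u_G\subset\TFT(BO_3\times\cX_G)$ consist of the theories whose value on a point is unitarizable. This is a union of components; no unitary structure is part of the data.

\begin{theorem}\label{th:main}
Let $G$ be a fermionic group and consider the map
\[
\Phi\colon\Gr(G\times O_3)=\Map(BO_3,\Gr(G))\longrightarrow\TFT^u_G .
\]
\begin{enumerate}
\item It restricts to an equivalence between the graded categories with indecomposable neutral component and the theories with indecomposable value on a point.
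\item If $G$ is compact, it is a bijection on all isomorphism classes.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\cY=BO_3\times\cX_G$. The source of $\Phi$ is the space of sections of a bundle $E^u\to\cY$ with fibre $T^u$, pulled back from $\cX_G$. By Theorem~\ref{th:CH}(1), the target is the space of sections of a bundle $E\to\cY$ whose fibre consists of the unitarizable components of $T$. Theorem~\ref{th:universal} gives a bundle map $E^u\to E$ that induces $\Phi$. Over the base point it is the forgetful map.

By Proposition~\ref{prop:compare}, this map identifies the fibrewise 2-truncations of $E^u$ and $E$. Fix a section $s$ of the common truncation. It is enough to compare the spaces of lifts of $s$ to $E^u$ and to $E$.

The third homotopy groups of the fibres form local systems $A^u\subset A$ on $\cY$, with stalks $U(1)^b\subset(\CC^\times)^b$. Morita equivalences permute the factors of $(\CC^\times)^b$, and $K$ conjugates them. A reflection in $O_3$ inverts them, because an automorphism of an object acts on the dual object by the inverse transpose. Polar decomposition of complex numbers therefore gives a splitting
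\[
A=A^u\oplus R,
\]
where $R$ is a local system of real vector spaces with finite monodromy.

The obstruction to lifting $s$ to $E^u$ lies in $H^4(\cY;A^u)$, and it maps to the obstruction for $E$ in $H^4(\cY;A)$. This map is split injective, so either both spaces of lifts are empty or neither is. In the second case, choose a lift to $E^u$ as base point. The map between the two spaces of lifts is then given on $\pi_j$ by
\[
H^{3-j}(\cY;A^u)\longrightarrow H^{3-j}(\cY;A^u)\oplus H^{3-j}(\cY;R).
\]

If $b=1$, then $R$ is the sign representation defined by $w_1$. We have $BO_3=BSO_3\times B\{\pm1\}$, and $-1$ acts on $R$ by $-1$. So $H^*(\cY;R)=0$, which proves the first claim.

Now let $G$ be compact and $b$ arbitrary. The system $R$ becomes constant on a finite connected cover of $\cY$. That cover is $BL$ or $BL\times B^2\Z_2$ for a compact Lie group $L$, so its real cohomology vanishes in odd degrees. By transfer, $H^3(\cY;R)=0$. The two spaces of lifts thus have the same components for every $s$, which proves the second claim.
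\end{proof}

\begin{corollary}
Every strongly $G$-graded unitary super multifusion category defines a fully extended $H_3$-theory with reflection structure and spin-statistics. A unitarizable super multifusion category is the value on a point of such a theory if and only if it is Morita equivalent to the neutral component of an object of $\Gr(G)$.
\end{corollary}
\begin{proof}
Apply $\Phi$ to constant maps. Conversely, the obstruction argument above shows for any $G$ that each theory in $\TFT^u_G$ has the form $\Phi(F)$. Evaluate $F$ at the base point of $BO_3$.
\end{proof}

\begin{remark}\label{rem:algebraic}
The same argument applies to the forgetful map without the stellar twist. For compact $G$, isomorphism classes in $\TFT^u_G$ are therefore also in bijection with homotopy classes of lifts of $BO_3\times\cX_G\to\cX_G\to B\Gamma$ to $\cT$. This is a problem in the algebraic extension theory of~\cite{ENO}, in which neither unitary structures nor the action on framings appear.
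\end{remark}

\subsection{Examples}

\begin{example}
Let $G=\Z_2$ be a bosonic time reversal. Then $\cX_G=B\Gamma$ and $H_3=O_3$. Let $\cC_\R$ be an $\R$-linear monoidal dagger category whose complexification is a unitary fusion category. The assignment $\cE\mapsto\cE\boxtimes_\R\cC_\R$ is a section of $\cT^u\to B\Gamma$. So $\cC_\R$ defines a fully extended unoriented theory with reflection structure.
\end{example}

\begin{example}
Let $G_b=\Z_2$ be generated by a time reversal. The structure group is $\mathrm{Pin}^-_3$ if its lift to $G$ squares to $1$, and $\mathrm{Pin}^+_3$ if it squares to $(-1)^F$~\cite{MS}. In both cases the input is a category $\cD_0\oplus\cD_1$ as in Remark~\ref{rem:graded}. The two cases differ by a sign in the rule for moving $\iota\Pi$ past a product of two objects of $\cD_1$.
\end{example}

\begin{example}
Let $G=\{1,(-1)^F\}$, so that $\cX_G$ is a point and $H_3=\mathrm{Spin}_3$. We count the theories with value $\sVect$ on a point. By Remark~\ref{rem:algebraic} they are homotopy classes of maps from $BO_3$ to the unit component of $T$. This component deloops the Picard 2-groupoid of superalgebras. Its homotopy groups are $\Z_2,\Z_2,\CC^\times$ in degrees $1,2,3$, linked by the operations $Sq^2$ and $(-1)^{Sq^2}$. The relevant terms of the Atiyah--Hirzebruch spectral sequence are
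\[
H^1(BO_3;\Z_2)=\langle w_1\rangle,\qquad H^2(BO_3;\Z_2)=\langle w_1^2,w_2\rangle,\qquad H^3(BO_3;\CC^\times)\cong\Z_2^2 .
\]
No differential hits them, since $Sq^2$ vanishes in degree one and the cohomology of a point splits off. The classes $w_1$ and $w_1^2$ survive, because they come from $BO_1$ and $H^4(BO_1;\CC^\times)=0$. The class $w_2$ does not survive, because $(-1)^{w_2^2}$ is non-trivial on the bundle $\mathcal O(1)\oplus\R$ over $\mathbb{CP}^2$. So there are exactly $2\cdot2\cdot4=16$ such theories up to isomorphism.
\end{example}

\appendix

\section{Unitary structures and Morita equivalence}\label{app}

This appendix proves Proposition~\ref{prop:compare}. We use two known results.
\begin{itemize}
\item Every monoidal equivalence between unitary multifusion categories is monoidally isomorphic to a unitary one. This is~\cite[Theorem 1]{Reu}, together with the remark on multifusion categories in the introduction of that paper.
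\item Every separable algebra in a unitary multifusion category is isomorphic to a special $C^*$-Frobenius algebra~\cite[Theorem 4.13]{GYZ}. Its bimodules then form a unitary multifusion category. So unitarizability of multifusion categories is Morita invariant.
\end{itemize}
For a super multifusion category $\cC$, let $\mathsf U(\cC)$ be the fibre of $M^u_0\to M_0$ over $\cC$. Put $P(\cC)=\R_{>0}^I/\R_{>0}^b$, the group of positive functions on $I$ modulo those that are constant on blocks.

\begin{lemma}\label{lem:unitary}
The space $\mathsf U(\cC)$ is non-empty if and only if the underlying multifusion category is unitarizable. In that case it is a $K(P(\cC),1)$.
\end{lemma}
\begin{proof}
Suppose the underlying category is unitary. The object $\iota\Pi$ is a sum of invertible objects, one in each $\cC_{ii}$. Rescaling them makes the isomorphism $\iota\Pi\otimes\iota\Pi\cong1$ unitary, so we may assume that $\iota$ is unitary. For simple $X$, the morphism $\beta_{\Pi,X}$ is an isomorphism of simple objects. It is therefore $r$ times a unitary for some $r>0$. Since $\beta_{\Pi\otimes\Pi,X}$ is unitary, $r^2=1$. So $\beta$ is unitary and $\mathsf U(\cC)$ is non-empty.

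The same squaring argument shows that any monoidal isomorphism between unitary monoidal functors out of $\cE$ is unitary. Hence Reutter's theorem also holds for equivalences of super multifusion categories, and $\mathsf U(\cC)$ is connected.

Let $\alpha$ be a monoidal isomorphism between unitary equivalences. Then $\alpha^\dagger\alpha$ is monoidal, and so is its positive square root. Thus $\alpha$ is uniquely the product of a unitary monoidal isomorphism and a positive monoidal automorphism of the identity. It follows that $\mathsf U(\cC)$ is the classifying space of the group of these positive automorphisms. Such an automorphism acts by a positive scalar on each simple object. The scalars occurring in $\cC_{ii}$ form a finite set closed under multiplication, so they all equal $1$. Hence the automorphism acts on $\cC_{ij}$ by $r_i/r_j$ for a unique $r\in P(\cC)$. Every $r$ occurs, and the resulting automorphism is trivial on the image of $\iota$.
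\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
All spaces involved lie over $B\Gamma$, so we may fix $\cE=\sVect$. The fibre of $M_0\to T$ over $\cC$ is the 2-groupoid of finite semisimple $\cC$-modules on which no block acts by zero. The fibre of $M_n\to T$ consists of such a module with a decomposition into $n+1$ such modules. Hence $M_\bullet$ is the \v Cech nerve of $M_0\to T$. In particular it is a groupoid object.

Let $[n]=S\cup S'$ with $S\cap S'=\{k\}$. For a context $\cC$ of length $n$, write $\cC_S$ for the corner indexed by $S$. The restriction maps to $P(\cC_{\{k\}})$ are surjective. Since $p_k$ meets every block,
\[
P(\cC)=P(\cC_S)\times_{P(\cC_{\{k\}})}P(\cC_{S'}).
\]
By Lemma~\ref{lem:unitary} and Morita invariance, $\mathsf U(\cC)$ is the corresponding fibre product of spaces. So $M^u_\bullet$ is a groupoid object as well. Groupoid objects in spaces are effective~\cite[Section 6.1.3]{HTT}, which gives the first claim.

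Let $\cC_0$ and $\cC_1$ be unitary. By what we have just shown, the space of paths between them in $T^u$ is the fibre of $M_1^u\to M_0^u\times M_0^u$, and similarly in $T$. A path in $T$ is a context $\cC$ with corners $\cC_0$ and $\cC_1$. The fibre of the map of path spaces over it is the fibre of
\[
\mathsf U(\cC)\longrightarrow\mathsf U(\cC_0)\times\mathsf U(\cC_1).
\]
The homomorphism $P(\cC)\to P(\cC_0)\times P(\cC_1)$ is surjective with kernel $\R_{>0}^b$. So this fibre is a $K(\R_{>0}^b,1)$. In particular the map of path spaces is bijective on components, which gives the claims about $\pi_0$ and $\pi_1$.

An element $z\in\pi_3(T)=(\CC^\times)^b$ corresponds to the monoidal automorphism of $\id_\cC$ that is $z$ on $p_0\cC p_1$, is $z^{-1}$ on $p_1\cC p_0$ and is trivial on the corners. Its positive part is $|z|$. We obtain an exact sequence
\[
0\to\pi_3(T^u)\to(\CC^\times)^b\xrightarrow{\ |\cdot|\ }\R_{>0}^b\to\pi_2(T^u)\to\pi_2(T)\to0,
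\]
and the higher homotopy groups of $T^u$ vanish. The absolute value is surjective with kernel $U(1)^b$, which gives the remaining claims.
\end{proof}

\end{document}
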